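# A short proof of local solvability and stability for the inverse Sturm–Liouville problem with polynomials in a boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chitorkin and Bondarenko proved local solvability and stability of the inverse Sturm–Liouville problem with a complex potential in $W_2^{-1}$ and with polynomials of the spectral parameter in a boundary condition. We give a short, self-contained proof. The potential is obtained as the fixed point of a contraction in $L_2$. One $2\times2$ matrix identity and Cauchy's inequalities then give the boundary polynomials and their stability. No result of inverse spectral theory is used.

## 1. Introduction

### 1.1. The theorem

Let $\sigma\in L_2(0,\pi)$ be complex-valued, and put $y^{[1]}=y'-\sigma y$. The equation $-y''+\sigma'y=\lambda y$ is understood as the system

$$
Y'=A_\sigma(\lambda)Y,\qquad Y=\begin{pmatrix}y\\ y^{[1]}\end{pmatrix},\qquad
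A_\sigma(\lambda)=\begin{pmatrix}\sigma&1\\-\sigma^2-\lambda&-\sigma\end{pmatrix}. \tag{1}
$$

Its coefficients are integrable. Hence initial value problems have unique absolutely continuous solutions, and these are entire in any parameter that enters the coefficients polynomially.

For $m\ge0$, let $\mathcal R_m$ be the set of pairs $(r_1,r_2)$ of relatively prime polynomials such that $r_1$ is monic of degree $m$ and $\deg r_2\le m$. For such a pair, $L(\sigma,r_1,r_2)$ denotes equation (1) with the boundary conditions

$$
y^{[1]}(0)=0,\qquad r_1(\lambda)y^{[1]}(\pi)+r_2(\lambda)y(\pi)=0 .
$$

Let $\Psi$ be the solution of (1) with $\Psi(\pi,\lambda)=(r_1(\lambda),-r_2(\lambda))^T$, and write

$$
\Psi(0,\lambda)=(a(\lambda),b(\lambda))^T .
$$

The functions $a,b$ are entire and have no common zero. The *eigenvalues* $\lambda_n=\rho_n^2$ are the zeros of $b$, counted with multiplicity. The *Weyl function* is $M=a/b$.

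If the eigenvalues are simple, the residues $\alpha_n=\operatorname{Res}_{\lambda_n}M$ are nonzero, and $\{\lambda_n,\alpha_n\}_{n\ge1}$ are the *spectral data*. They are numbered so that

$$
\rho_n=n-m-1+o(1),\qquad \alpha_n=2/\pi+o(1). \tag{2}
$$

These standard asymptotics are part of the setting in [1, 2]. For completeness we prove them in the Appendix.

Objects belonging to a fixed problem $\tilde L$ carry a tilde, and $\|\cdot\|$ is the norm of $L_2(0,\pi)$.

**Theorem 1** (Chitorkin–Bondarenko [1, Theorem 1.2]). *Let $\tilde\sigma\in L_2(0,\pi)$ and $(\tilde r_1,\tilde r_2)\in\mathcal R_m$, and suppose that $\tilde L=L(\tilde\sigma,\tilde r_1,\tilde r_2)$ has simple eigenvalues. There are $\delta_0,C>0$, depending only on $\tilde L$, with the following property. Let complex numbers $\lambda_n=\rho_n^2$ and $\alpha_n$ satisfy*

$$
\delta:=\Big(\sum_{n\ge1}\delta_n^2\Big)^{1/2}\le\delta_0,\qquad \delta_n:=|\rho_n-\tilde\rho_n|+|\alpha_n-\tilde\alpha_n| .
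$$

*Then $\{\lambda_n,\alpha_n\}_{n\ge1}$ are the spectral data of a problem $L(\sigma,r_1,r_2)$ with $\sigma\in L_2(0,\pi)$ and $(r_1,r_2)\in\mathcal R_m$, and*

$$
\|\sigma-\tilde\sigma\|\le C\delta,\qquad |r_j(\lambda)-\tilde r_j(\lambda)|\le C\delta(1+|\lambda|)^m\quad(\lambda\in\mathbb C,\ j=1,2). \tag{3}
$$

The last bound gives the estimate on compact sets stated in [1]. Uniqueness of the solution is a separate, earlier result [2], which we do not use.

### 1.2. Previous work

Freiling and Yurko [8] gave a reconstruction procedure for polynomial boundary conditions and regular potentials, using the method of spectral mappings [9]. For potentials in $W_2^{-1}$, that method was developed in [5] for $m=0$ and in [2] for general $m$. For self-adjoint problems with Herglotz–Nevanlinna functions in the boundary conditions, Guliyev [6] characterized the spectral data. Bondarenko [7] proved uniform stability in that setting for more regular $\sigma$.

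Theorem 1 was first proved in [1]. That proof has four stages.

1. It solves a linear "main equation" in $\ell_\infty$ for each $x$, and establishes seven estimates for the solution.
2. It proves convergence of reconstruction series for $\sigma$ and $r_1$.
3. It truncates the data and solves the resulting finite problems.
4. It passes to the limit, using a separate Cauchy-sequence argument for $r_2$ and a result of [2] on continuity of the spectral data.

Several steps refer to analogous arguments in [2, 5].

There are two later extensions. The paper [3] allows multiple eigenvalues to split, and it invokes [1] for the infinite part of the data. The paper [4] proves uniform stability, and its existence argument follows [1, Section 5]. I know of no proof of Theorem 1 that departs from this scheme.

### 1.3. What is new

The contribution of this paper is the proof. It rests on three observations.

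* The reconstruction formula for $\sigma$ can be read as an *equation* for $\sigma$, and its right-hand side is a contraction. The functions occurring in it solve (1) by definition. This removes the main equation and the study of its solution.
* An exact identity, (9) below, holds for every $\sigma\in L_2$. At the fixed point it shows that an explicit matrix carries solutions for $\tilde\sigma$ to solutions for $\sigma$. This removes the truncated problems and the continuity argument.
* The functions $r_1,r_2$ can be *defined* so that they are entire, have no common zero, and produce the prescribed data. A single bound on large circles then shows both that they are polynomials and that they satisfy (3).

Several ingredients are borrowed. Formulas (7) and (13) are the reconstruction formulas of [1, Theorem 3.1], and the matrix $P$ below is the matrix of spectral mappings of [9]. We prove everything we need about them. Proving local solvability by iterating a nonlinear equation goes back to Borg [10]. Hald [11], for finitely many perturbed eigenvalues, and Deift and Trubowitz [12], in scattering theory, used a formula for the potential to obtain a nonlinear system of differential equations. The power series device in Lemma 2 is that of Duffin and Eachus [13]. Lemma 3 is a standard type of estimate; compare [14].

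The proof occupies Sections 2 and 3. Section 4 shows that it also covers the splitting of multiple eigenvalues.

## 2. Notation and two elementary estimates

Throughout, $C$ denotes constants depending only on $\tilde L$. We start with $\delta_0=1/16$ and decrease it finitely many times.

Let $D_n=\{\rho:|\rho-\tilde\rho_n|\le1/8\}$. By (2), there is a constant $K$ such that $|\rho-n|\le K$ on $D_n$ for all $n$. In particular, $e^{\pm i\rho x}$ is uniformly bounded for $\rho\in\bigcup D_n$ and $x\in[0,\pi]$.

For a scalar or matrix function $f(\rho)$ on $\bigcup D_n$, put

$$
[f]=\Big(\sum_{n\ge1}\sup_{D_n}|f|^2\Big)^{1/2}.
$$

Then $\sup|f|\le[f]$ and $[fg]\le[f]\sup|g|$. The symbol $\varkappa$ stands for any function of $\rho$ with $[\varkappa]\le C$, uniformly in its other variables.

For $f$ holomorphic near each $D_n$, put

$$
\mu_n(f)=\alpha_nf(\rho_n)-\tilde\alpha_nf(\tilde\rho_n),\qquad \mu(f)=\sum_{n\ge1}\mu_n(f).
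$$

These functionals always act in the variable $\rho$. Write

$$
\mu_n(f)=(\alpha_n-\tilde\alpha_n)f(\rho_n)+\tilde\alpha_n\big(f(\rho_n)-f(\tilde\rho_n)\big).
$$

The $\tilde\alpha_n$ are bounded. So Cauchy's estimate for $f'$, followed by the Cauchy–Schwarz inequality, gives

$$
|\mu_n(f)|\le C\delta_n\sup_{D_n}|f|,\qquad |\mu(f)|\le C\delta\,[f]. \tag{4}
$$

The same bound applies to tails. Hence the series $\mu(f)$ converges uniformly over any family of functions with $[f]$ bounded.

**Lemma 2.**

(a) *The series $\sum_n\mu_n(\cos2\rho x)$ converges in $L_2(0,\pi)$, and its sum has norm at most $C\delta$.*

(b) *For $g\in L_2(0,\pi)$ we have $\big[\int_0^\pi g(x)e^{\pm2i\rho x}\,dx\big]\le C\|g\|$.*

*Proof.* On $D_n$, expand

$$
e^{\pm2i\rho x}=\sum_{k\ge0}\frac{(\pm2ix)^k}{k!}(\rho-n)^ke^{\pm2inx}.
$$

For either sign, the functions $e^{\pm2inx}$ are orthogonal on $(0,\pi)$ and have norm $\sqrt\pi$. By (4), $|\mu_n((\rho-n)^k)|\le C\delta_nK^k$. So for every finite set $J$ of indices,

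$$
\Big\|\sum_{n\in J}\mu_n(e^{\pm2i\rho x})\Big\|\le C\sum_{k\ge0}\frac{(2\pi K)^k}{k!}\Big(\sum_{n\in J}\delta_n^2\Big)^{1/2}.
$$

This proves (a). For (b), insert the same expansion and apply Bessel's inequality to each function $x^kg(x)$. This gives the bound $\sqrt\pi\,e^{2\pi K}\|g\|$. ∎

Let $(\varphi_\sigma,\varphi_\sigma^{[1]})^T$ be the solution of (1) with $\lambda=\rho^2$ that equals $(1,0)^T$ at $x=0$. We regard it as a function of $(x,\rho)$, and write $\tilde\varphi=\varphi_{\tilde\sigma}$ and $\tilde\varphi^{[1]}=\varphi_{\tilde\sigma}^{[1]}$.

**Lemma 3.** *Uniformly for $x\in[0,\pi]$ and $\|\sigma-\tilde\sigma\|\le2$,*

$$
\varphi_\sigma=\cos\rho x+\varkappa,\qquad \varphi_\sigma^{[1]}=-\rho\sin\rho x+(1+|\rho|)\varkappa .
$$

*Proof.* By Gronwall's inequality, the discs with $n\le K+1$ contribute a bounded amount. On the remaining discs, $|\rho|\ge1$ and $1/|\rho|\le C/n$. There put

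$$
v_\pm=e^{\mp i\rho x}\big(\varphi_\sigma\pm\varphi_\sigma^{[1]}/(i\rho)\big),
$$

so that

$$
\varphi_\sigma=\tfrac12(e^{i\rho x}v_++e^{-i\rho x}v_-),\qquad \varphi_\sigma^{[1]}=\tfrac{i\rho}2(e^{i\rho x}v_+-e^{-i\rho x}v_-).
$$

It suffices to show that $v_\pm=1+\varkappa$ on these discs. By (1),

$$
v_\pm'=\sigma e^{\mp2i\rho x}v_\mp\mp\frac{\sigma^2}{2i\rho}\big(v_\pm+e^{\mp2i\rho x}v_\mp\big),\qquad v_\pm(0)=1. \tag{5}
$$

Let $\omega=1+|\sigma|^2$, so that $\int_0^\pi\omega\le C$. Gronwall's inequality gives $|v_\pm|\le C$, and therefore $|v_\pm'|\le C\omega$.

Put $s_\pm(x)=\int_0^x\sigma(t)e^{\mp2i\rho t}dt$. Integrate (5), treating its first term $s_\pm'v_\mp$ by parts. On $D_n$ this gives

$$
|v_\pm(x)-1|\le C\Big(|s_\pm(x)|+\int_0^\pi|s_\pm(t)|\,\omega(t)\,dt+\frac1n\Big).
$$

Lemma 2(b), with $g=\sigma\mathbf 1_{(0,t)}$, gives $[s_\pm(t)]\le C$ for every $t$. Minkowski's integral inequality finishes the proof. ∎

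## 3. Proof of Theorem 1

### Step 1. The potential

For $\|\sigma-\tilde\sigma\|\le2$, define

$$
T\sigma=\tilde\sigma-\sum_{n\ge1}\mu_n(2\varphi_\sigma\tilde\varphi-1).
$$

By Lemma 3,

$$
2\varphi_\sigma\tilde\varphi-1=\cos2\rho x+h_\sigma,\qquad [h_\sigma(x,\cdot)]\le C .
$$

By (4), the series $H_\sigma(x)=\mu(h_\sigma(x,\cdot))$ converges uniformly in $x$ and $\sigma$, and $|H_\sigma(x)|\le C\delta$. Together with Lemma 2(a), this shows that the series defining $T\sigma$ converges in $L_2$ and that

$$
\|T\sigma-\tilde\sigma\|\le C\delta. \tag{6}
$$

Now let $\|\sigma-\tilde\sigma\|\le1$ and $\|\eta\|=1$, and fix $x$. The function $\zeta\mapsto H_{\sigma+\zeta\eta}(x)$ is holomorphic for $|\zeta|<1$, being a uniform limit of entire functions. It is bounded by $C\delta$, so its derivative at $0$ is also bounded by $C\delta$.

Integrate this bound along the segment joining two points $\sigma_1,\sigma_2$ of the ball $\|\sigma-\tilde\sigma\|\le1$. We obtain

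$$
\|T\sigma_1-T\sigma_2\|=\|H_{\sigma_1}-H_{\sigma_2}\|\le C\delta\|\sigma_1-\sigma_2\| .
$$

For small $\delta_0$, the map $T$ is therefore a contraction of this ball into itself. From now on $\sigma$ is its fixed point, and $\varphi=\varphi_\sigma$. Thus

$$
\sigma-\tilde\sigma+\sum_{n\ge1}\mu_n(2\varphi\tilde\varphi-1)=0\quad\text{in }L_2(0,\pi), \tag{7}
$$

and $\|\sigma-\tilde\sigma\|\le C\delta$ by (6).

### Step 2. A matrix identity

Fix $\lambda$. For a $2\times2$ matrix function $X(x)$, put

$$
\nabla X=X'-A_\sigma(\lambda)X+XA_{\tilde\sigma}(\lambda).
$$

If $\nabla X=0$, then multiplication by $X$ carries solutions of (1) for $\tilde\sigma$ to solutions for $\sigma$.

Put $p=\varphi\tilde\varphi$ and

$$
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\-\sigma-\tilde\sigma&-1\end{pmatrix},\qquad
U=\begin{pmatrix}\varphi\\ \varphi^{[1]}\end{pmatrix}\begin{pmatrix}\tilde\varphi^{[1]}&-\tilde\varphi\end{pmatrix}.
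$$

For $\rho^2\ne\lambda$, define

$$
G=(p-1)E-\frac{U}{\lambda-\rho^2}. \tag{8}
$$

We claim that

$$
\nabla I=-(\sigma-\tilde\sigma)B,\qquad \nabla G=-(2p-1)B. \tag{9}
$$

The first formula is immediate from (1), and so is $\nabla E=-B$.

The row $w=(\tilde\varphi^{[1]},-\tilde\varphi)$ satisfies $w'=-wA_{\tilde\sigma}(\rho^2)$. Hence $U'=A_\sigma(\rho^2)U-UA_{\tilde\sigma}(\rho^2)$. For either potential, $A(\rho^2)-A(\lambda)=(\lambda-\rho^2)E$. Therefore

$$
\frac{\nabla U}{\lambda-\rho^2}=EU-UE=
\begin{pmatrix}p&0\\ \varphi\tilde\varphi^{[1]}+\varphi^{[1]}\tilde\varphi&-p\end{pmatrix}=pB+p'E,
$$

where we used $p'=\varphi\tilde\varphi^{[1]}+\varphi^{[1]}\tilde\varphi+(\sigma+\tilde\sigma)p$. It follows that

$$
\nabla G=p'E-(p-1)B-(pB+p'E)=-(2p-1)B,
$$

as claimed.

### Step 3. Summing the identity

There is $R_0\in\mathbb N+\frac12$, with $R_0>1$ and depending only on $\tilde L$, such that for every $R\in\{R_0,R_0+1,\dots\}$,

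$$
\big|\,|\rho|-R\,\big|\ge\tfrac12|n-m-1-R|\qquad(\rho\in D_n,\ n\ge1).
$$

Indeed, for all large $n$ we have $|\rho-(n-m-1)|\le\frac14$ on $D_n$ by (2), while $|n-m-1-R|\ge\frac12$. For the finitely many other $n$, the inequality holds once $R$ is large.

Call $\lambda$ *admissible* if $|\lambda|=R^2$ for one of these $R$. Since $|\lambda-\rho^2|\ge(R+|\rho|)\,\big|R-|\rho|\big|$, every admissible $\lambda$ satisfies

$$
\Big[\frac{R+|\rho|}{\lambda-\rho^2}\Big]\le2\Big(\sum_{k\in\mathbb Z}\big(k+\tfrac12\big)^{-2}\Big)^{1/2}=2\pi. \tag{10}
$$

Fix an admissible $\lambda$. We show that $[G]\le CR$, uniformly in $x$.

By Lemma 3, the entries of $U$ other than $U_{21}$ are bounded by $C(1+|\rho|)$. By (10), the corresponding entries of $G$ satisfy $[G_{ij}]\le C$. For the remaining entry, Lemma 3 gives

$$
G_{21}=\varphi\tilde\varphi-1-\frac{\varphi^{[1]}\tilde\varphi^{[1]}}{\lambda-\rho^2}
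=-\frac{\lambda\sin^2\rho x}{\lambda-\rho^2}+\varkappa+\frac{(1+|\rho|)^2}{\lambda-\rho^2}\,\varkappa .
$$

By (10),

$$
\Big[\frac{\lambda}{\lambda-\rho^2}\Big]\le2\pi R,\qquad
\frac{(1+|\rho|)^2}{|\lambda-\rho^2|}\le2+\frac{4R^2}{|\lambda-\rho^2|}\le CR .
$$

Hence $[G_{21}]\le CR$ as well.

By (4), the matrices $P_N=I+\sum_{n\le N}\mu_n(G)$ converge uniformly in $x$ to $P=I+\mu(G)$. By (9),

$$
\nabla P_N=-\Big(\sigma-\tilde\sigma+\sum_{n\le N}\mu_n(2p-1)\Big)B .
$$

The scalar factor tends to $0$ in $L_2$ by (7), and $B\in L_2$. So $\nabla P_N\to0$ in $L_1$. Passing to the limit in

$$
P_N(x)-P_N(0)=\int_0^x\big(A_\sigma P_N-P_NA_{\tilde\sigma}+\nabla P_N\big)\,dt
$$

shows that $P$ is absolutely continuous and that $\nabla P=0$.

At $x=0$ we have $p=1$ and $U=\left(\begin{smallmatrix}0&-1\\0&0\end{smallmatrix}\right)$. Altogether, for admissible $\lambda$,

$$
\nabla P=0,\qquad |P(x,\lambda)-I|\le C\delta R,\qquad
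P(0,\lambda)=\begin{pmatrix}1&\hat M(\lambda)\\0&1\end{pmatrix}, \tag{11}
$$

where

$$
\hat M(\lambda)=\mu\Big(\frac1{\lambda-\rho^2}\Big)=\sum_{n\ge1}\Big(\frac{\alpha_n}{\lambda-\lambda_n}-\frac{\tilde\alpha_n}{\lambda-\tilde\lambda_n}\Big).
$$

### Step 4. The boundary condition

By (2) and simplicity, the numbers $|\tilde\alpha_n|$ and $|\tilde\rho_n\pm\tilde\rho_k|$ with $n\ne k$ are bounded away from zero. So for small $\delta_0$, the $\alpha_n$ are nonzero and the $\lambda_n$ are distinct. Put

$$
\Pi(\lambda)=\prod_{n\ge1}\frac{\lambda-\lambda_n}{\lambda-\tilde\lambda_n}
=\prod_{n\ge1}\Big(1+\frac{\tilde\lambda_n-\lambda_n}{\lambda-\tilde\lambda_n}\Big).
$$

We have $|\lambda_n-\tilde\lambda_n|\le\delta_n(2|\tilde\rho_n|+1)$. On a compact set and for large $n$, the factors of $\Pi$ are thus $1+O(\delta_n/n)$, and the terms of $\hat M$ are $O(n^{-2})$. Hence $\Pi$ and $\hat M$ are meromorphic in $\mathbb C$. For admissible $\lambda$, (10) and the Cauchy–Schwarz inequality give

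$$
|\Pi(\lambda)-1|\le\exp\Big(\sum_n\frac{|\lambda_n-\tilde\lambda_n|}{|\lambda-\tilde\lambda_n|}\Big)-1\le e^{4\pi\delta}-1\le C\delta. \tag{12}
$$

Now *define*

$$
b=\Pi\,\tilde b,\qquad M=\tilde M+\hat M,\qquad a=Mb .
$$

The function $b$ is entire, and its zeros are exactly the $\lambda_n$, all simple. The poles of $M$ are exactly the $\lambda_n$. They are simple, with residues $\alpha_n\neq0$. Therefore $a$ is entire and has no zero in common with $b$.

For every $\lambda\in\mathbb C$, let $\Psi$ be the solution of (1) with $\Psi(0,\lambda)=(a(\lambda),b(\lambda))^T$, and *define*

$$
(r_1(\lambda),-r_2(\lambda))^T=\Psi(\pi,\lambda).
$$

The functions $r_1,r_2$ are entire. They have no common zero, since a nonzero solution of (1) never vanishes. By construction, the problem with coefficients $\sigma,r_1,r_2$ has eigenvalues $\lambda_n$, Weyl function $M$, and residues $\alpha_n$.

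It remains to show that $r_1,r_2$ are polynomials close to $\tilde r_1,\tilde r_2$. Let $\lambda$ be admissible. By (11), $\Pi P\tilde\Psi$ solves (1) for $\sigma$, and its value at $x=0$ is

$$
\Pi\,(\tilde a+\hat M\tilde b,\ \tilde b)^T=(a,b)^T .
$$

So $\Psi=\Pi P\tilde\Psi$. At $x=\pi$ this reads

$$
\begin{pmatrix}r_1(\lambda)\\-r_2(\lambda)\end{pmatrix}=\Pi(\lambda)P(\pi,\lambda)\begin{pmatrix}\tilde r_1(\lambda)\\-\tilde r_2(\lambda)\end{pmatrix}. \tag{13}
$$

By (11) and (12), $|\Pi P-I|\le C\delta R$. Hence

$$
|r_j(\lambda)-\tilde r_j(\lambda)|\le C\delta R^{2m+1}\qquad\text{for }|\lambda|=R^2,\quad R=R_0,R_0+1,\dots
$$

By Cauchy's inequalities, the $k$-th Taylor coefficient of $r_j-\tilde r_j$ has modulus at most $C\delta R^{2m+1-2k}$. For $k>m$, letting $R\to\infty$ shows that it vanishes. For $k\le m$, taking $R=R_0$ shows that it is $O(\delta)$.

Thus $r_1,r_2$ are relatively prime polynomials of degree at most $m$, and they satisfy (3). The coefficient of $\lambda^m$ in $r_1$ is $c=1+O(\delta)$, so $|c|\ge\frac12$ for small $\delta_0$. Dividing both polynomials by $c$ preserves the spectral data and, with a new constant, the bounds (3). The resulting pair lies in $\mathcal R_m$. This proves Theorem 1. ∎

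## 4. Multiple eigenvalues

This section is not needed for Theorem 1. It shows that the same proof gives local solvability when multiple eigenvalues split, a result due to [3]. As in [3], the low part of the data is measured on a contour.

Allow $\tilde L$ to have multiple eigenvalues. The asymptotics (2) still hold as $n\to\infty$. Fix a circle $\gamma=\{|\lambda|=\beta^2\}$ enclosing $\tilde\lambda_1,\dots,\tilde\lambda_k$, where $k\ge1$, such that all other eigenvalues are simple and lie outside $\gamma$. Let $\tilde S$ be the sum of the principal parts of $\tilde M$ inside $\gamma$.

**Theorem 4.** *Let $S=F/Q$, where $F,Q$ are polynomials, $Q$ is monic of degree $k$, and $\deg F<k$. Let $\lambda_n=\rho_n^2$ and $\alpha_n$ be given for $n>k$. Suppose that*

$$
\delta:=\Big(\sup_\gamma|S-\tilde S|^2+\sum_{n>k}\delta_n^2\Big)^{1/2}
$$

*is sufficiently small. Then there is a problem $L(\sigma,r_1,r_2)$, with $(r_1,r_2)\in\mathcal R_m$ and satisfying (3), whose eigenvalues are the zeros of $Q$ and the $\lambda_n$ with $n>k$. Its Weyl function has the same principal parts as $S$ inside $\gamma$, and residue $\alpha_n$ at $\lambda_n$ for $n>k$. The constants depend only on $\tilde L$ and $\gamma$.*

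*Proof.* Write $\tilde S=\tilde F/\tilde Q$ with $\tilde Q=\prod_{n\le k}(\lambda-\tilde\lambda_n)$. The polynomials $\tilde F,\tilde Q$ are relatively prime, because $\tilde a,\tilde b$ have no common zero. So the linear map $(u,v)\mapsto u\tilde Q-v\tilde F$ is injective on pairs of polynomials of degree less than $k$. It sends $(F-\tilde F,Q-\tilde Q)$ to $Q\tilde Q(S-\tilde S)$. Hence

$$
\max_\gamma|F-\tilde F|+\max_\gamma|Q-\tilde Q|\le C\delta\max_\gamma|Q|\le C\delta\big(1+\max_\gamma|Q-\tilde Q|\big).
$$

For small $\delta$, the coefficients of $F-\tilde F$ and $Q-\tilde Q$ are therefore $O(\delta)$. In particular, $F,Q$ are relatively prime and the zeros of $Q$ lie inside $\gamma$. The $\lambda_n$ with $n>k$ lie outside $\gamma$.

For $n\le k$, redefine $D_n=\{|\rho|\le\beta\}$. Put $\mu_n=0$ and $\delta_n=0$ for $2\le n\le k$, and put

$$
\delta_1=\sup_\gamma|S-\tilde S|,\qquad
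\mu_1(f)=\frac1{2\pi i}\oint_{|\rho|=\beta}f(\rho)\,(S-\tilde S)(\rho^2)\,\rho\,d\rho .
$$

Then (4) still holds, and $\mu_1\big((\lambda-\rho^2)^{-1}\big)=(S-\tilde S)(\lambda)$ for $\lambda$ outside $\gamma$. So Section 2 and Steps 1–3 apply unchanged, with $S-\tilde S$ in place of the first $k$ terms of $\hat M$.

In Step 4, replace the first $k$ factors of $\Pi$ by $Q/\tilde Q$, which is $1+O(\delta)$ uniformly for admissible $\lambda$. The zeros of $b$ and the poles of $M$ then coincide, with equal orders. So $a=Mb$ is again entire and has no zero in common with $b$. The rest of Step 4 is unchanged. ∎

## Appendix. Proof of (2)

Let $\operatorname{Im}\rho\ge0$, $|\rho|\to\infty$ and $\lambda=\rho^2$. Write $\Psi=(\psi,\psi^{[1]})^T$ and $\tau(x)=-\sigma(\pi-x)$. The pair

$$
y(x)=\psi(\pi-x,\lambda)/r_1(\lambda),\qquad y^{[1]}(x)=-\psi^{[1]}(\pi-x,\lambda)/r_1(\lambda)
$$

solves (1) with $\tau$ in place of $\sigma$. Its initial values are $y(0)=1$ and $y^{[1]}(0)=r_2/r_1=O(1)$.

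The functions $u_\pm=e^{i\rho x}(y\pm y^{[1]}/(i\rho))$ satisfy $u_\pm(0)=1+O(1/|\rho|)$ and

$$
u_+'=2i\rho u_++\tau u_--\frac{\tau^2}{2i\rho}(u_++u_-),\qquad
u_-'=\tau u_++\frac{\tau^2}{2i\rho}(u_++u_-).
$$

We have $|e^{2i\rho(x-t)}|\le1$ for $t\le x$. Variation of constants and Gronwall's inequality therefore give $u_\pm=O(1)$, $u_-'=O(1+|\tau|^2)$, and

$$
u_+(x)=e^{2i\rho x}+\int_0^xe^{2i\rho(x-t)}\tau(t)u_-(t)\,dt+O(1/|\rho|).
$$

The integrals $\int_t^xe^{2i\rho(x-s)}\tau(s)\,ds$ and $\int_0^xe^{2i\rho s}\tau(s)\,ds$ tend to $0$ uniformly for $0\le t\le x\le\pi$. To see this, approximate $\tau$ in $L_1$ by step functions. Integration by parts now gives $u_+=e^{2i\rho x}+o(1)$ uniformly in $x$. The equation for $u_-$ then gives $u_-=1+o(1)$.

Evaluating at $x=\pi$, and using evenness in $\rho$ for the lower half-plane, we get

$$
a(\rho^2)=\rho^{2m}\big(\cos\pi\rho+o(e^{\pi|\operatorname{Im}\rho|})\big),\qquad
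b(\rho^2)=\rho^{2m+1}\big(\sin\pi\rho+o(e^{\pi|\operatorname{Im}\rho|})\big).
$$

Fix $0<\varepsilon<\frac12$ and let $N$ be a large integer. By Rouché's theorem, $b$ has $N+m+1$ zeros in $|\lambda|<(N+\frac12)^2$, and $b(\rho^2)$ has exactly one zero in $|\rho-N|<\varepsilon$. This proves the first formula in (2). For large $n$ and $N=n-m-1$,

$$
\alpha_n=\frac1{2\pi i}\oint_{|\rho-N|=1/4}2\rho M(\rho^2)\,d\rho
=\frac1{2\pi i}\oint_{|\rho-N|=1/4}\big(2\cot\pi\rho+o(1)\big)\,d\rho=\frac2\pi+o(1),
$$

which is the second. ∎
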